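\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{definition}{\sc Definition}[section]
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{conj}{\sc Conjecture}[section]
\newtheorem{lemma}{\sc Lemma}[section]
\newtheorem{coro}{\sc Corollary}[section]
\newtheorem{proposition}{\sc Proposition}[section]
\newtheorem{obs}{\sc Remark}[section]
\numberwithin{equation}{section}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Dq}{\mathcal{D}_q}
\newcommand{\Sq}{\mathcal{S}_q}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pr}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{Structure relations of every order for the Askey-Wilson operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Castillo and Mbouna [arXiv:2307.10331] characterized, under a nonvanishing hypothesis, the orthogonal polynomials for which $\phi\,\Dq P_n$ is a combination of boundedly many neighbours of $P_n$, where $\Dq$ is the Askey-Wilson operator. They deduced that these polynomials are classical or semiclassical. We solve the problem for every power $\Dq^k$, with no additional hypothesis. Such a relation exists if and only if the polynomials are classical or semiclassical in base $q$, when $k$ is even, or in base $q^{1/2}$, when $k$ is odd. We find all the multipliers $\phi$ and the exact length of the relation, we allow a second orthogonal sequence on the right-hand side, and we give an integral representation of every solution. As applications, generic Askey-Wilson polynomials satisfy no relation of odd order, while there are positive definite sequences of every class that satisfy relations of all orders with $\phi=1$. The characterization extends to arbitrary difference operators on the same lattice.
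\end{abstract}
\maketitle

\section{Introduction}

Semiclassical orthogonal polynomials go back to Shohat \cite{S39}. One reason for their importance is that they answer a question of Askey, recorded by Al-Salam and Chihara \cite{AC72}: which sequences of orthogonal polynomials (OP) satisfy
\begin{equation}\label{askey}
\phi\,P_n'=\sum_{j=-M}^{N}a_{n,j}P_{n+j},
\end{equation}
with a nonzero polynomial $\phi$ and integers $M$, $N$ independent of $n$? Maroni \cite{M87} showed that they are the classical and semiclassical ones. Bonan, Lubinsky, and Nevai \cite{BLN87}, working with positive measures, allowed a derivative of any order on the left and a second OP on the right, and described the measures that occur.

The subject of this paper is the same question for the Askey-Wilson operator. Fix $0<q<1$, put $p=q^{1/2}$ and $x=x(z)=(z+z^{-1})/2$, and let
$$
\Dq f=\frac{f(x(pz))-f(x(z/p))}{x(pz)-x(z/p)},\qquad \Sq f=\frac{f(x(pz))+f(x(z/p))}{2}.
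$$
A \emph{structure relation of order} $k\geq1$ is an identity
\begin{equation}\label{SR}
\phi\,\Dq^kP_n=\sum_{j=-M}^{N}a_{n,j}P_{n+j}\qquad(n\geq0),
\end{equation}
with $\phi$, $M$, $N$ as above and $P_j=0$ for $j<0$. Ismail proposed the following answers for $k=1$ and $k=2$ (see \cite[Conjectures 24.7.8 and 24.7.9]{I05}).

\begin{conj}\label{c1}
An OP satisfying \eqref{SR} with $k=1$ consists of continuous $q$-Jacobi or Al-Salam-Chihara polynomials, or of special or limiting cases of them.
\end{conj}

\begin{conj}\label{c2}
An OP satisfies \eqref{SR} with $k=2$ and $\deg\phi\leq4$ exactly when it consists of Askey-Wilson polynomials.
\end{conj}

The shortest relations do lead to classical polynomials. The case $k=M=N=1$ was settled by Al-Salam \cite{A95} for $\phi=1$, and in general by Castillo, Mbouna, and Petronilho \cite{CMPb}. The case $k=M=N=2$, with $a_{n,-2}\neq0$, is due to Kenfack Nangho and Jordaan \cite{KJ}, and Castillo and Mbouna \cite{CM23} extended it to higher order. The closest work on longer relations is \cite{CM}. There Castillo and Mbouna prove that \eqref{SR} holds with $k=1$ and $a_{n,-M}\neq0$ for all $n\geq M$ if and only if the linear form $\bu$ of the OP satisfies
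\begin{equation}\label{pair}
\mathbf{D}_q(\phi\bu)=\psi\bu,\qquad \mathbf{S}_q(\phi\bu)=\rho\bu,
\end{equation}
where the pair of polynomials $(\psi,\rho)$ is subject to an admissibility condition \cite[Theorem 3.1]{CM}. They deduce that $\bu$ is classical or semiclassical, and give an example of class two that refutes both conjectures. For related identities between two OP, the semiclassical character is obtained as a necessary condition, under further assumptions, in \cite{Mb23,MMM}. These results leave open which semiclassical OP have a structure relation, what happens for $k\geq2$, and what the solutions look like.

We answer these questions. Our main result, Theorem \ref{main}, says that \emph{an OP has a structure relation of order $k$ if and only if it is $\Dq$-classical or $\Dq$-semiclassical, for even $k$, and if and only if it is $\mathcal{D}_{q^{1/2}}$-classical or $\mathcal{D}_{q^{1/2}}$-semiclassical, for odd $k$.} So the exact counterpart of Maroni's theorem holds at order two and fails at order one. The theorem also gives all possible $\phi$ and the optimal $M$. In Section \ref{S3} we derive it from a result for two sequences, in the manner of \cite{BLN87}. In Section \ref{S4} we represent every solution by means of quotients of infinite $q$-products, and we list the positive measures of compact support that occur. In Section \ref{S5} we decide which Askey-Wilson weights admit a relation of odd order, and give counterexamples to both conjectures with $\phi=1$. Section \ref{S6} treats other difference operators. The tools are set up in Section \ref{S2}.

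\section{Preliminary results}\label{S2}

Let $\cP=\C[x]$. The elements of its dual $\cP^*$ are called forms, and
$$
\pr{g\bu,f}=\pr{\bu,gf},\qquad \pr{\mathbf{D}_q\bu,f}=-\pr{\bu,\Dq f},\qquad \pr{\mathbf{S}_q\bu,f}=\pr{\bu,\Sq f}.
$$
A form $\bu$ is \emph{regular} if it has an OP $(P_n)_{n\geq0}$, that is, $\deg P_n=n$ and $\pr{\bu,P_nP_j}\neq0$ exactly when $n=j$. In that case a form $\mathbf{w}$ belongs to $\cP\bu$ if and only if $\pr{\mathbf{w},P_n}=0$ for all large $n$. We call $\bu$ \emph{degenerate} if $f\bu=0$ for some nonzero $f\in\cP$. Equivalently, $\bu$ is a finite combination of Dirac masses and their derivatives. Regular forms are nondegenerate. Put
$$
\alpha_n=\frac{p^n+p^{-n}}2,\quad \gamma_n=\frac{p^n-p^{-n}}{p-p^{-1}},\quad \alpha=\alpha_1,\quad \beta=\frac{p^{-1}-p}{2}.
$$
The leading terms of $\Dq x^n$ and $\Sq x^n$ are $\gamma_nx^{n-1}$ and $\alpha_nx^n$, so both operators map $\cP$ onto $\cP$.

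\begin{definition}
Let $0<t<1$. A nondegenerate form $\bu$ is \emph{$t$-Pearson} if
\begin{equation}\label{pearson}
\mathbf{D}_t(\Phi\bu)=\mathbf{S}_t(\Psi\bu)
\end{equation}
for some polynomials $\Phi$, $\Psi$, not both zero. Its \emph{class} is the least value of $\max\{\deg\Phi-2,\deg\Psi-1\}$ over all such pairs.
\end{definition}

By the surjectivity just noted, neither $\Phi$ nor $\Psi$ can vanish. The regular $t$-Pearson forms are therefore the $\mathbf{D}_t$-classical forms (class zero) and the $\mathbf{D}_t$-semiclassical forms (positive class) of \cite{CM}. We do not require regularity, because the auxiliary forms below need not have it.

We shall encode forms by series. Let $\cL=\C[z,z^{-1}]$, and let $\mathcal{F}$ be the $\cL$-module of all formal series $F=\sum_{n\in\mathbb{Z}}F_nz^n$. Write
$$
[F]=F_0,\qquad F^*(z)=F(1/z),\qquad T_cF(z)=F(cz),\qquad T=T_p.
$$
Then $[F^*]=[T_cF]=[F]$ and $(T_cF)^*=T_c^{-1}(F^*)$. We call $F$ \emph{symmetric} if $F^*=F$ and \emph{skew} if $F^*=-F$. With $y=(z^{-1}-z)/2$ we have $y^2=x^2-1$ and $\cL=\cP\oplus y\cP$, and
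$$
T^{\pm1}y=\alpha y\pm\beta x,\qquad T^{\pm1}f=\Sq f\pm\beta y\,\Dq f\quad(f\in\cP).
$$
A series $F$ is skew if and only if $[fF]=0$ for all $f\in\cP$. To a form $\bu$ we attach the skew series
$$
W_{\bu}=\sum_{n\geq1}\pr{\bu,U_{n-1}}(z^n-z^{-n}),
$$
where $U_{n-1}=(z^{-n}-z^n)/(2y)$ are the Chebyshev polynomials of the second kind. It is the only skew series such that
$$
\pr{\bu,f}=[yfW_{\bu}]\qquad(f\in\cP).
$$
This identifies the $\cP$-module of forms with that of skew series. If $\bu$ is nondegenerate and $0\neq a\in\cL$, then $aW_{\bu}\neq0$, because $aa^*\in\cP$.

A symmetric series $E$ equals $yW_{\bu}$ for exactly one $\bu$, namely $f\mapsto[fE]$. Hence \emph{every series is uniquely $V_1+yV_2$ with $V_1$ and $V_2$ skew}. For skew $V$ we may therefore define skew series $SV$ and $DV$ by $TV=SV+\beta yDV$. Applying $*$ gives $T^{-1}V=SV-\beta yDV$.

\begin{lemma}
For $f\in\cP$, $\bu\in\cP^*$, a skew series $V$, and $k\geq1$,
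\begin{gather}
D(fV)=\Dq f\,SV+\Sq f\,DV,\label{prod}\\
W_{\mathbf{D}_q\bu}=DW_{\bu},\qquad W_{\mathbf{S}_q\bu}=\alpha SW_{\bu}+\beta^2xDW_{\bu},\label{transp}\\
D^k(xV)=\alpha_k\,xD^kV+\gamma_k\,SD^{k-1}V.\label{leib}
\end{gather}
\end{lemma}

\begin{proof}
Expanding $T(fV)=Tf\,TV$ gives \eqref{prod}. Expanding $T^{\pm1}(yV)$ gives
\begin{equation}\label{aux}
(T+T^{-1})(yV)=2y(\alpha SV+\beta^2xDV).
\end{equation}
With $W=W_{\bu}$ we have $-2\beta[y\,\Dq f\,W]=[f(T-T^{-1})W]=2\beta[yfDW]$ and $2[y\,\Sq f\,W]=[f(T+T^{-1})(yW)]$. This proves \eqref{transp}. Since $T+T^{-1}$ commutes with $T-T^{-1}$, formula \eqref{aux} applied to $DV$ yields $DS=\alpha SD+\beta^2xD^2$. Now \eqref{leib} follows from \eqref{prod} by induction, using $\alpha_k+\alpha\gamma_k=\gamma_{k+1}$ and $\alpha\alpha_k+\beta^2\gamma_k=\alpha_{k+1}$.
\end{proof}

The polynomial version of \eqref{leib} is used in \cite{CM23}. We identify a pair $(\Phi,\Psi)$ with $a=\Phi+\beta y\Psi\in\cL$, and put $L_af=\Phi\,\Dq f+\Psi\,\Sq f$. Let $\deg a$ be the largest $|n|$ such that $z^n$ occurs in $a$. Thus $\deg a=\max\{\deg\Phi,\deg\Psi+1\}$. Suppose that $a=\sum a^{(n)}z^n$ has degree $d$ and that $f\neq0$. The identity $2\beta yL_af=a\,Tf-a^*\,T^{-1}f$ shows that
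\begin{equation}\label{top}
\deg L_af\leq\deg f+d-1,\quad\text{with equality if and only if}\quad a^{(d)}q^{\deg f}\neq a^{(-d)}.
\end{equation}
Moreover $[f\,T^{-1}(aW_{\bu})]=[a\,Tf\,W_{\bu}]=\beta\pr{\bu,L_af}$. Hence
\begin{equation}\label{skew}
\mathbf{D}_q(\Phi\bu)=\mathbf{S}_q(\Psi\bu)\iff \pr{\bu,L_a\cP}=0\iff T^{-1}(aW_{\bu})\text{ is skew}.
\end{equation}

\begin{lemma}\label{first}
Let $\bu$ be nondegenerate, $W=W_{\bu}$, and $0<t<1$. The following conditions are equivalent:
\begin{itemize}
\item[i)] $\bu$ is $t$-Pearson.
\item[ii)] $A\,T_tW=BW$ for some nonzero $A,B\in\cL$.
\item[iii)] $T_t(\phi W)\in\cL W$ for some nonzero $\phi\in\cP$.
\end{itemize}
In ii) one can take $A=T_t(B^*)$.
\end{lemma}

\begin{proof}
Put $T'=T_{\sqrt t}$. By \eqref{skew} in base $t$, condition i) means that $T'^{-1}(aW)$ is skew for some $a\neq0$. This can be written $aW=T_t(a^*W)$, which gives ii) and the last assertion. If ii) holds, then iii) holds with $\phi=bb^*$, where $b=T_t^{-1}A$.

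Finally, let $T_t(\phi W)=RW$ and $Y=T'(\phi W)=T'^{-1}(RW)$. Then $Y^*=-T'^{-1}(\phi W)$, so $T'^{-1}((R+\phi)W)=Y-Y^*$ is skew. This gives i) unless $R=-\phi$. In that case $Y$ is symmetric, so $yY=T'^{-1}((T'y)RW)$ is skew, and i) holds again.
\end{proof}

For a nondegenerate form with series $W$, consider the $\cP$-module
$$
\cN(W)=\{V\text{ skew}: TV\in\cL W\}=\{V\text{ skew}: DV\in\cP W,\ SV\in\cP W\}.
$$
By \eqref{skew}, it is nonzero exactly when the form is $q$-Pearson. The next lemma extends to all $q$-Pearson forms the derived forms that are used for classical ones in \cite{CMPa}.

\begin{lemma}\label{derived}
Let $\bu$ be $q$-Pearson. The pair $a_0=\Phi_0+\beta y\Psi_0$ at which its class is attained is unique up to a constant factor. Starting from $W^{[0]}=W_{\bu}$, define
$$
W^{[i+1]}=T^{-1}(a_iW^{[i]}),\qquad a_{i+1}=T(a_i/g_i)=\Phi_{i+1}+\beta y\Psi_{i+1},
$$
where $g_i$ is the monic greatest common divisor of $\Phi_i$ and $\Psi_i$. Then $W^{[i]}$ is the series of a $q$-Pearson form $\bu^{[i]}$ of class $s_i=\deg a_i-2$, and
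\begin{gather}
\cN(W^{[i]})=\cP W^{[i+1]},\qquad s_0\geq s_1\geq\dots\geq0,\label{gen}\\
\bu^{[i+2]}=\Delta_i\bu^{[i]},\qquad \Delta_i=\frac{\Phi_i^2-(\alpha^2-1)(x^2-1)\Psi_i^2}{g_i}.\label{two}
\end{gather}
\end{lemma}

\begin{proof}
Write $W=W_{\bu}$. The module $\cN(W)$ is contained in $\cL\,T^{-1}W\cong\cP^2$, so it is free. Let $V_j=(e_j+yf_j)T^{-1}W$, $j=1,2$, be two nonzero elements of it, with $e_j,f_j\in\cP$. Then $(e_2+yf_2)V_1=(e_1+yf_1)V_2$. By uniqueness of the decomposition, $e_2V_1=e_1V_2$ and $f_2V_1=f_1V_2$. So $\cN(W)$ has rank one.

Let $W^{[1]}=T^{-1}(a_0W)$ be a generator. By \eqref{skew}, the pairs satisfying \eqref{pearson} in base $q$ are the products $(Tg)a_0$ with $g\in\cP$. Since $\deg((Tg)a_0)=\deg g+\deg a_0$, the class is attained exactly at the nonzero constant multiples of $a_0$.

The form with series $W^{[1]}$ is nondegenerate, because $T(fW^{[1]})=(Tf)a_0W$. Applying $*$ to $TW^{[1]}=a_0W$ gives $T^{-1}W^{[1]}=a_0^*W$. Hence $\cN(W^{[1]})$ consists of the skew elements of $\cL a_0^*W$, that is, $\cN(W^{[1]})=(\cP\cap\cL a_0^*)W$. For $e,f\in\cP$, the product $(e+\beta yf)a_0^*$ lies in $\cP$ if and only if $f\Phi_0=e\Psi_0$, that is, if and only if $e+\beta yf\in\cP a_0/g_0$. So $\cN(W^{[1]})$ is generated by
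$$
(a_0a_0^*/g_0)W=\Delta_0W=T^{-1}(a_1W^{[1]}).
$$
Induction now gives everything except $s_i\geq0$. Note that $s_{i+1}=s_i-\deg g_i$.

The integers $\deg a_i\geq0$ do not increase, so there is an $i$ with $a_{i+j}=T^ja_i$ for all $j\geq0$. It suffices to show that $\deg a_i\geq2$. If $\deg a_i=0$, then $L_{a_i}$ is a nonzero multiple of $\Dq$. If $\deg a_i=1$, then \eqref{top} shows that $L_{a_{i+j}}$ preserves all degrees once $j$ is large. In both cases some $L_{a_l}$ is onto. Then $\bu^{[l]}=0$ by \eqref{skew}, a contradiction.
\end{proof}

\section{Characterization theorems}\label{S3}

We begin with two sequences, and keep the notation of Lemma \ref{derived}.

\begin{theorem}\label{twoseq}
Let $\bu$ and $\bv$ be regular forms with OP $(P_n)_{n\geq0}$ and $(Q_n)_{n\geq0}$. Let $k\geq1$, let $\phi$ be a nonzero polynomial, and write
$$
\phi\,\Dq^kP_n=\sum_{j\geq0}c_{n,j}Q_j.
$$
The following conditions are equivalent:
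\begin{itemize}
\item[i)] There is an $M$ such that $c_{n,j}=0$ whenever $j<n-M$.
\item[ii)] For each $j$, $c_{n,j}=0$ for all large $n$.
\item[iii)] $\bu$ is $q$-Pearson and $\phi\bv=\eta\,\bu^{[k]}$ for some polynomial $\eta$.
\end{itemize}
When they hold, the least $M$ in i) is
\begin{equation}\label{M}
M=k+\deg\eta+s_0+s_1+\dots+s_{k-1},
\end{equation}
and $c_{n,n-M}\neq0$ for all $n\geq M$ with at most $k$ exceptions.
\end{theorem}

\begin{proof}
By orthogonality,
\begin{equation}\label{coef}
\pr{\bv,Q_j^2}c_{n,j}=(-1)^k\pr{\mathbf{D}_q^k(Q_j\phi\bv),P_n}.
\end{equation}
The implication $i)\implies ii)$ is trivial.

$ii)\implies iii)$: Put $W=W_{\bu}$ and $V=W_{\phi\bv}\neq0$. By \eqref{coef} and \eqref{transp}, condition ii) says that $D^k(\cP V)\subset\cP W$. For $g\in\cP$, formula \eqref{leib} gives
$$
\gamma_k\,SD^{k-1}(gV)=D^k(xgV)-\alpha_k\,xD^k(gV)\in\cP W.
$$
Thus $D^{k-1}(\cP V)\subset\cN(W)$. The operator $D$ is injective, because $\Dq$ is onto. So $\cN(W)\neq0$, the form $\bu$ is $q$-Pearson, and $D^{k-1}(\cP V)\subset\cP W^{[1]}$ by \eqref{gen}. Repeating the argument with $W^{[1]},\dots,W^{[k-1]}$ in place of $W$, we arrive at $V\in\cP W^{[k]}$.

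$iii)\implies i)$: From $TW^{[i+1]}=a_iW^{[i]}$ we read off $SW^{[i+1]}=\Phi_iW^{[i]}$ and $DW^{[i+1]}=\Psi_iW^{[i]}$. By \eqref{prod}, $D(gW^{[i+1]})=(L_{a_i}g)W^{[i]}$ for $g\in\cP$. Therefore
$$
\mathbf{D}_q^k(Q_j\phi\bv)=E_j\bu,\qquad E_j=L_{a_0}L_{a_1}\cdots L_{a_{k-1}}(\eta Q_j).
$$
By \eqref{top}, $L_{a_i}$ raises the degree by at most $s_i+1$, and by exactly this amount except at one degree at most. With $M$ as in \eqref{M}, it follows that $\deg E_j\leq j+M$, with equality for all but at most $k$ values of $j$. By \eqref{coef}, $c_{n,j}=0$ if $n>\deg E_j$, and $c_{n,j}\neq0$ if $n=\deg E_j$. This proves i) and the remaining assertions.
\end{proof}

\begin{coro}\label{bound}
If Theorem \ref{twoseq} i) holds for a given $M$, then $M\geq k$ and the class of $\bu$ is at most $M-k$. It holds with $M=k$ if and only if $\bu$ is $\mathbf{D}_q$-classical and $\phi\bv$ is a constant multiple of $\bu^{[k]}$.
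\end{coro}

\begin{proof}
Combine \eqref{M} with $s_0\geq s_1\geq\dots\geq0$.
\end{proof}

\begin{obs}
For $k=1$ and $\bv=\bu$, condition iii) says that $\phi W_{\bu}\in\cN(W_{\bu})$. By \eqref{transp} this is the system \eqref{pair}. So the equivalence in \cite[Theorem 3.1]{CM} holds with both the nonvanishing hypothesis and the admissibility condition removed. Corollary \ref{bound} likewise shows that \eqref{SR} with $M=k$ forces $\bu$ to be classical, without the hypothesis on the lowest coefficient made in \cite{KJ,CM23}.
\end{obs}

We come to the main theorem. For a $q$-Pearson form, let $\nu$ be the sum of the highest and the lowest exponents of $z$ in $a_0$.

\begin{theorem}\label{main}
Let $\bu$ be a regular form with OP $(P_n)_{n\geq0}$, and let $k\geq1$. Put $t=q$ if $k$ is even and $t=q^{1/2}$ if $k$ is odd. The following conditions are equivalent:
\begin{itemize}
\item[i)] $(P_n)_{n\geq0}$ satisfies a structure relation \eqref{SR} of order $k$.
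\item[ii)] $\bu$ is $\mathbf{D}_t$-classical or $\mathbf{D}_t$-semiclassical.
\end{itemize}
When they hold, $\bu$ is $q$-Pearson, and the possible $\phi$ in \eqref{SR} are the nonzero polynomial multiples of
$$
\Delta_0\Delta_2\cdots\Delta_{k-2}\quad(k\text{ even}),\qquad \frac{\phi_1\chi}{\gcd(\chi,\eta_1)}\quad(k\text{ odd}).
$$
Here $\chi=\Delta_1\Delta_3\cdots\Delta_{k-2}$, with $\chi=1$ for $k=1$, and $\phi_1$ is a nonzero polynomial of least degree satisfying an identity $\phi_1\bu=\eta_1\bu^{[1]}$ with $\eta_1\in\cP$. For each such $\phi$, the least values of $N$ and $M$ are
\begin{equation}\label{band}
N=\deg\phi-k,\qquad M=N+k|\nu|/2.
\end{equation}
\end{theorem}

\begin{proof}
By Theorem \ref{twoseq}, a nonzero $\phi$ occurs in \eqref{SR} if and only if $\bu$ is $q$-Pearson and $\phi\bu\in\cP\bu^{[k]}$. If $k$ is even, \eqref{two} gives $\bu^{[k]}=\Delta_0\Delta_2\cdots\Delta_{k-2}\bu$. The equivalence and the description of $\phi$ follow.

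Let $k$ be odd, and write $W=W_{\bu}$. If i) holds, then $\bu^{[k]}=\chi\bu^{[1]}$ by \eqref{two}, so $\phi W\in\cN(W)$. This means that $T_p(\phi W)\in\cL W$, and $\bu$ is $p$-Pearson by Lemma \ref{first}. Conversely, if $\bu$ is $p$-Pearson, the same lemma shows that the ideal $\{\phi\in\cP:\phi W\in\cN(W)\}$ is nonzero. Hence $\bu$ is $q$-Pearson, and the ideal is generated by $\phi_1$. A multiple $\phi=g\phi_1$ satisfies $\phi\bu\in\cP\chi\bu^{[1]}$ exactly when $\chi$ divides $g\eta_1$. This gives i) and the description of $\phi$.

The value of $N$ is found by comparing degrees. To find $M$, let $\ell(a)$ be the difference between the highest and lowest exponents of $a\in\cL$. The sum of these exponents is $\nu$ for every $a_i$, so $\ell(a_i)=2(s_i+2)-|\nu|$. If $\phi W=\eta W^{[k]}$, then
$$
T^k(\phi W)=RW,\qquad R=(T^k\eta)\,a_0\,(Ta_1)\cdots(T^{k-1}a_{k-1}).
$$
Applying $*$ and then $T^k$ gives $\phi W=T^k(R^*)\,T^kW$. The two identities together yield $\phi\,T^k\phi=R\,T^k(R^*)$. Hence
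$$
2\deg\phi=\ell(R)=2\deg\eta+2\sum_{i=0}^{k-1}(s_i+2)-k|\nu|,
$$
and \eqref{band} follows from \eqref{M}.
\end{proof}

\begin{obs}
For $k=2$ we obtain the correct form of Conjecture \ref{c2}: the relation holds if and only if $\bu$ is classical or semiclassical and $\Delta_0$ divides $\phi$. For the example of \cite[Proposition 4.1]{CM}, a short computation shows that $\Delta_0$ is a constant multiple of $(x^2-1)(x^2-\alpha^2)$, and $s_0=s_1=2$ gives $M=6$. These are the multiplier and the length found there by direct calculation, which are therefore optimal.
\end{obs}

\section{Integral representations}\label{S4}

Theorem \ref{main} reduces the problem to the description of the $t$-Pearson forms, which we now give. Fix $0<t<1$ and put $h(z;c)=(cz;t)_\infty(c/z;t)_\infty$, where $(w;t)_\infty=\prod_{n\geq0}(1-wt^n)$. A \emph{$t$-weight} is a function
$$
\omega(z)=\frac{h(z;b_1)\cdots h(z;b_l)}{h(z;c_1)\cdots h(z;c_{l'})}\qquad(b_i,c_j\in\C\setminus\{0\};\ l,l'\geq0).
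$$
Since
\begin{equation}\label{hratio}
\frac{h(tz;c)}{h(z;c)}=\frac{1-c/(tz)}{1-cz},
\end{equation}
its \emph{ratio} $r(z)=\omega(tz)/\omega(z)$ is rational, of order $m=l'-l$ at $z=0$. Weights of this kind are the standard examples in the theory of Magnus \cite{Mag} and Witte \cite{W}. We show that they account for all solutions. For the ordinary derivative, compare \cite{MR}.

\begin{lemma}\label{weights}
\begin{itemize}
\item[i)] Let $\omega\neq0$ be meromorphic on $\C\setminus\{0\}$, with $\omega(1/z)=\omega(z)$ and $\omega(tz)/\omega(z)$ rational. Then $\omega$ is a constant multiple of a $t$-weight.
\item[ii)] For each rational function $b\neq0$, some $t$-weight has ratio $b/T_t(b^*)$.
\end{itemize}
\end{lemma}

\begin{proof}
i) The function $\omega$ is meromorphic in $x\in\C$. Near $z=0$ its zeros and poles form finitely many sequences $(ct^n)_{n\geq0}$, each of constant multiplicity. We remove them by dividing by a $t$-weight. Finitely many zeros and poles remain in the $x$-plane, and we remove these with factors $1-2cx+c^2=h(z;c)/h(z;ct)$. What is left is $e^{F(x)}$ with $F$ entire. Its ratio is rational and has neither zeros nor poles in $\C\setminus\{0\}$, so it is a monomial. It has a single-valued logarithm, so it is constant. Hence $F(x(tz))-F(x(z))$ is constant, and comparing Laurent coefficients shows that $F$ is constant.

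ii) The map $b\mapsto b/T_t(b^*)$ is multiplicative and sends constants to $1$. By \eqref{hratio}, the weight $1/h(z;c)$ serves for $b=1-cz$, and $1/(h(z;1)h(z;t))$ serves for $b=z$.
\end{proof}

Let $r$ be the ratio of a $t$-weight $\omega$, and let $\tilde r=ry/T_ty$ be that of $\omega/y$. Then $\tilde r$ also has order $m$ at $0$, and $\tilde r(z)\tilde r(1/(tz))=1$. Let $X_r$ be the set of $F\in\mathcal{F}$ such that
\begin{equation}\label{X}
A\,T_tF=BF\quad\text{for some nonzero }A,B\in\cL\text{ with }B/A=\tilde r.
\end{equation}
This is a vector space. It is stable under $*$, as one sees by replacing $z$ by $1/(tz)$ in \eqref{X}. It contains $F$ whenever $A\,T_tF-BF$ is annihilated by a nonzero element of $\cL$. In particular it contains the series of all degenerate forms.

A nondegenerate $\bu$ is $t$-Pearson if and only if $W_{\bu}\in X_r$ for some such $r$. Indeed, one direction is Lemma \ref{first}. For the other, that lemma gives $T_t(a^*)\,T_tW_{\bu}=aW_{\bu}$ with $a\neq0$. We apply Lemma \ref{weights} ii) to $b=a(z^{-1}-tz)/y$, for which $b/T_t(b^*)=a\,T_ty/(y\,T_t(a^*))$.

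Write $G_{\bu}=\sum_{n\geq1}\pr{\bu,U_{n-1}}z^n$, so that $W_{\bu}=G_{\bu}-G_{\bu}^*$. A power series is called convergent if its radius of convergence is positive.

\begin{lemma}\label{conv}
Let $W_{\bu}\in X_r$ and $G=G_{\bu}$. Then $T_tG-\tilde rG$ is rational, and $G$ is convergent if $m\leq0$. Whenever $G$ is convergent, it extends meromorphically to $\C$, and
$$
\omega_{\bu}(z)=y(z)\big(G(z)-G(1/z)\big)
$$
is a constant multiple, possibly zero, of a $t$-weight with ratio $r$. In that case, for all but countably many $\rho>0$, the form $\bu$ differs by a degenerate form from
$$
f\mapsto\frac1{2\pi i}\oint_{|z|=\rho}f(x(z))\,\omega_{\bu}(z)\frac{dz}z.
$$
\end{lemma}

\begin{proof}
By \eqref{X},
\begin{equation}\label{GG}
A\,T_tG-BG=A\,T_t(G^*)-BG^*.
\end{equation}
The left side has finitely many negative powers of $z$, and the right side has finitely many positive ones. So both equal some $K\in\cL$, and $T_tG-\tilde rG=K/A$.

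Let $m\leq0$. Then $G=\tilde r^{-1}T_tG-K/B$, where $\tilde r^{-1}$ and $K/B$ are holomorphic on some disc $|z|\leq\varepsilon$. Choose $n_0$ with $t^{n_0}\max|\tilde r^{-1}|<1$ on this disc. The part $F$ of $G$ with exponents at least $n_0$ satisfies $F=\tilde r^{-1}T_tF+E$, with $E$ holomorphic on the disc and $E=O(z^{n_0})$. This equation has only one formal solution of order at least $n_0$. It also has a holomorphic one, because by Schwarz's lemma $\tilde r^{-1}T_t$ is a contraction on the bounded holomorphic functions that are $O(z^{n_0})$. So $G$ is convergent.

Now let $G$ be convergent. The formula $G(z)=(A(z)G(tz)-K(z))/B(z)$ extends it meromorphically to $\C$. By analytic continuation, both sides of \eqref{GG} equal $K$ on $\C\setminus\{0\}$. Hence $\omega_{\bu}(tz)=r(z)\omega_{\bu}(z)$, and Lemma \ref{weights} i) applies. Finally, for small $\varepsilon$,
$$
\pr{\bu,f}=2[yfG]=\frac{2}{2\pi i}\oint_{|z|=\varepsilon}yfG\,\frac{dz}z.
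$$
If $G$ has no poles on $|z|=\rho^{\pm1}$, the substitution $z\mapsto1/z$ gives
$$
\oint_{|z|=\rho}f\omega_{\bu}\frac{dz}z=\oint_{|z|=\rho}yfG\,\frac{dz}z+\oint_{|z|=1/\rho}yfG\,\frac{dz}z.
$$
So the two forms differ by a finite sum of residues at nonzero points, which is a degenerate form.
\end{proof}

When $m>0$ the series $G_{\bu}$ may diverge, and contour integrals no longer suffice. For $0<|\xi|<1$ such that no $\xi t^n$ $(n\geq0)$ is a pole of $r$, we then define the Jackson sum
$$
\pr{\mathbf{J}_\xi,f}=\sum_{n\geq0}r(\xi)r(\xi t)\cdots r(\xi t^{n-1})\,f(x(\xi t^n)).
$$
It converges because $r(\xi t^n)=O(t^{mn})$.

\begin{theorem}\label{rep}
A nondegenerate form $\bu$ is $t$-Pearson if and only if there is a $t$-weight $\omega$ such that
\begin{equation}\label{repr}
\pr{\bu,f}=\frac{C}{2\pi i}\oint_{|z|=\rho}f(x(z))\,\omega(z)\frac{dz}z+\sum_{j=1}^m\lambda_j\pr{\mathbf{J}_{\xi_j},f}+\pr{\mathbf{e},f}.
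\end{equation}
Here $C,\lambda_j\in\C$, the circle avoids the poles of $\omega$, and $\mathbf{e}$ is a finite combination of Dirac masses and their derivatives. The Jackson sums are formed with the ratio of $\omega$, and are absent if $m\leq0$.
\end{theorem}

\begin{proof}
We first show that each term of \eqref{repr} has its series in $X_r$, which proves sufficiency. This is already known for $\mathbf{e}$.

For the integral we may assume $\rho\neq1$. Let $F$ be the Laurent expansion of $\Omega=\omega/y$ on $|z|=\rho$. The integral, divided by $2\pi i$, is $[yfF]$, so its series is $(F-F^*)/2$. Choose $A,B$ with $B/A=\tilde r$ such that $B\Omega$ is holomorphic on $\rho\leq|z|\leq\rho/t$. Then $BF$ and $A\,T_tF$ are the expansions of $B\Omega$ on the two boundary circles, and so they coincide.

For $\mathbf{J}_\xi$, put $z_n=\xi t^n$, $\Omega_n=\tilde r(z_0)\cdots\tilde r(z_{n-1})/y(\xi)$, and
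$$
Y=\sum_{n\geq0}\Omega_n\,\delta(z/z_n),\qquad \delta(z)=\sum_{j\in\mathbb{Z}}z^j,
$$
where the first sum converges coefficientwise. Since $a(z)\delta(z/\zeta)=a(\zeta)\delta(z/\zeta)$ for $a\in\cL$, we have $\pr{\mathbf{J}_\xi,f}=[yfY]$. So the series of $\mathbf{J}_\xi$ is $(Y-Y^*)/2$. Moreover $A\,T_tY-BY=\Omega_0A(\xi/t)\,\delta(tz/\xi)$, which is annihilated by $tz-\xi$. Hence $Y\in X_r$.

Conversely, let $W_{\bu}\in X_r$. If $m\leq0$, Lemma \ref{conv} gives \eqref{repr}. Let $m>0$. Denote by $\mathcal{G}$ the space of power series $G$ such that $T_tG-\tilde rG$ is convergent, and by $\mathcal{G}_0$ the subspace of convergent series. By Lemma \ref{conv}, $\mathcal{G}$ contains $G_{\bu}$ and every $G_{\mathbf{J}_\xi}$. We shall show that $m$ suitable series $G_{\mathbf{J}_{\xi_j}}$ form a basis of $\mathcal{G}/\mathcal{G}_0$. Then Lemma \ref{conv} applies to $\bu-\sum\lambda_j\mathbf{J}_{\xi_j}$ for suitable $\lambda_j$, and \eqref{repr} follows.

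We claim that $\dim\mathcal{G}/\mathcal{G}_0\leq m$. (This is a simple case of the index theorems for $q$-difference operators; see \cite{B}.) Write $\tilde r=cz^mr_1$ with $r_1(0)=1$, and put $g(z)=\prod_{n\geq0}r_1(t^nz)^{-1}$. Then $g$ is holomorphic near $0$, $g(0)=1$, and $r_1=T_tg/g$. For $G=gH\in\mathcal{G}$, the coefficients of $H$ satisfy
$$
t^nH_n-cH_{n-m}=E_n,\qquad E_n=O(R^n),
$$
for some $R>0$. For $n=j+lm$ with $0\leq j<m$, put $\kappa_n=c^l\,t^{-lj-ml(l+1)/2}$. Then $t^n\kappa_n=c\kappa_{n-m}$ and $|\kappa_n|^{1/n}\to\infty$. Since
$$
H_n/\kappa_n-H_{n-m}/\kappa_{n-m}=t^{-n}E_n/\kappa_n,
$$
the quotient $H_n/\kappa_n$ has a limit along each residue class modulo $m$. If these $m$ limits vanish, then
$$
H_n=-\sum_{l\geq1}t^{-n-lm}E_{n+lm}\frac{\kappa_n}{\kappa_{n+lm}}=O\big((R/t)^n\big),
$$
because $|\kappa_n/\kappa_{n+lm}|\leq|c|^{-l}t^{ml(l+1)/2}$. Thus $G\in\mathcal{G}_0$, and the claim is proved.

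It remains to find $m$ independent Jackson sums. Let $|\xi|<1$ be so small that $g$ is holomorphic and has no zeros on $|z|\leq|\xi|$. Then
$$
\Omega_n=\frac{(c\xi^m)^n\,t^{mn(n-1)/2}g(z_n)}{y(\xi)g(\xi)}.
$$
The coefficient of $z^N$ in $2G_{\mathbf{J}_\xi}$ is $\sum_n\Omega_nz_n^{-N}+O(1)$. For $N=j+lm$, shifting the summation index by $l$ gives
$$
\frac1{\kappa_N}\sum_{n\geq0}\Omega_nz_n^{-N}=\frac{\xi^{-j}}{y(\xi)g(\xi)}\sum_{n\geq-l}(c\xi^m)^n\,t^{mn(n-1)/2-jn}\,g(\xi t^{n+l}).
$$
By dominated convergence, as $l\to\infty$ this tends to
$$
\frac{\xi^{-j}\,\vartheta_j(\xi^m)}{y(\xi)g(\xi)},\qquad \vartheta_j(w)=\sum_{n\in\mathbb{Z}}(cw)^n\,t^{mn(n-1)/2-jn}.
$$
Choose a small $w\neq0$ at which none of $\vartheta_0,\dots,\vartheta_{m-1}$ vanishes, and let $\xi_1,\dots,\xi_m$ be the $m$th roots of $w$. If $\sum_i\lambda_iG_{\mathbf{J}_{\xi_i}}$ is convergent, its coefficients are $o(\kappa_N)$. Hence
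$$
\sum_{i=1}^m\frac{\lambda_i}{y(\xi_i)g(\xi_i)}\,\xi_i^{-j}=0\qquad(0\leq j<m).
$$
This Vandermonde system forces every $\lambda_i$ to vanish, and the proof is complete.
\end{proof}

For positive measures of compact support the answer is simpler.

\begin{coro}\label{positive}
Let $\mu$ be a finite positive measure on $\mathbb{R}$ with compact infinite support, and let $k$ and $t$ be as in Theorem \ref{main}. The OP of $\mu$ has a structure relation of order $k$ if and only if
$$
\int f\,d\mu=C\int_0^\pi f(\cos\theta)\,\omega(e^{i\theta})\,d\theta+\sum_{j=1}^J\mu_jf(x_j).
$$
Here $\omega$ is a $t$-weight with no poles on the unit circle, $C\neq0$, $C\omega\geq0$ on that circle, $J\geq0$, and the points $x_j\in\mathbb{R}$ and masses $\mu_j>0$ are arbitrary.
\end{coro}

\begin{proof}
Sufficiency follows from Theorems \ref{rep} and \ref{main}. Conversely, let the form $\bu$ of $\mu$ be $t$-Pearson. The generating function of the $U_n$ gives
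$$
\int\frac{d\mu(\xi)}{x(z)-\xi}=2G_{\bu}(z)
$$
for small $z$. By Lemma \ref{conv}, $G_{\bu}$ is meromorphic in $\C$, and the identity persists for nonreal $z$ in the unit disc. The function $G_{\bu}$ has real coefficients and finitely many poles in the closed disc. We apply the Stieltjes inversion formula. Outside a finite set, $\mu$ vanishes on $\mathbb{R}\setminus[-1,1]$, and at $x=\cos\theta$ it has density
$$
-\frac2\pi\operatorname{Im}G_{\bu}(e^{-i\theta})=\frac{\omega_{\bu}(e^{i\theta})}{\pi\sin\theta}.
$$
Since $\mu$ is finite, $\omega_{\bu}$ has no poles on the circle. Since the support is infinite, $\omega_{\bu}\neq0$.
\end{proof}

\begin{obs}
Theorem \ref{rep} describes the solutions among regular forms. It does not say which data in \eqref{repr} produce a regular form; that is the usual condition on Hankel determinants, and it is automatic in Corollary \ref{positive}. For a positive measure of unbounded support, \eqref{repr} represents its form, but not necessarily by a positive measure.
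\end{obs}

\section{Counterexamples}\label{S5}

We first show that the system \eqref{pair} is strictly stronger than being classical or semiclassical. Let $c_1,\dots,c_4$ have modulus less than one and be real or occur in conjugate pairs. The Askey-Wilson polynomials with these parameters are orthogonal with respect to $\omega(e^{i\theta})\,d\theta$ on $(0,\pi)$, where (see \cite[Section 14.1]{KLS})
$$
\omega(z)=\frac{(z^2;q)_\infty(z^{-2};q)_\infty}{H(z)},\qquad H(z)=\prod_{j=1}^4(c_jz;q)_\infty(c_j/z;q)_\infty.
$$

\begin{proposition}\label{AW}
These polynomials have structure relations of every even order. They have one of a given odd order if and only if the nonzero parameters can be grouped into pairs whose quotients are odd integer powers of $q^{1/2}$.
\end{proposition}

\begin{proof}
The function $\omega$ is a $q$-weight, so the first assertion follows from Corollary \ref{positive}. By the same corollary and Lemma \ref{weights} i), a relation of odd order exists if and only if $\omega(pz)/\omega(z)$ is rational. The numerator of $\omega$ is a $p$-weight, since $(z^2;q)_\infty=(z;p)_\infty(-z;p)_\infty$. So the condition is that $H(pz)/H(z)$ be rational.

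At a point $\zeta\neq0$ close to $0$, the order of the zero of $H$ is the number of parameters in $\zeta q^{\mathbb{Z}}$. Rationality forces $\zeta q^{\mathbb{Z}}$ and $p\zeta q^{\mathbb{Z}}$ to contain equally many parameters for every $\zeta$, and this is the stated pairing. Conversely, a pair $c$, $cpq^n$ contributes to $H$ the product of $(cz;p)_\infty(c/z;p)_\infty$ and a rational function of $x$.
\end{proof}

\begin{obs}
In particular, generic Askey-Wilson polynomials satisfy no relation \eqref{SR} with $k=1$, whatever $\phi$, $M$, and $N$ may be. On the other hand, every Askey-Wilson family in base $q^{1/2}$ satisfies one. This explains the continuous dual $q$-Hahn polynomials in base $q^{1/2}$ that are quoted in \cite[Section 1]{CM} as a counterexample to Conjecture \ref{c1}.
\end{obs}

The next examples show that no restriction on $\phi$ can save either conjecture.

\begin{proposition}\label{freud}
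Let $s\geq0$ be an integer, and let $(P_n)_{n\geq0}$ be orthogonal with respect to the positive measure
$$
\big|(e^{2i\theta};q)_\infty\big|^2\,\big|(q^{1/4}e^{i\theta};q^{1/2})_\infty\big|^{2s}\,d\theta\qquad(x=\cos\theta,\ 0<\theta<\pi).
$$
Its form is $q$-Pearson of class exactly $s$, and for every $k\geq1$,
$$
\Dq^kP_n=\sum_{j=n-k(s+1)}^{n-k}c_{n,j}P_j,\qquad c_{n,n-k(s+1)}\neq0\quad(n\geq k(s+1)).
$$
\end{proposition}

\begin{proof}
The density is the restriction to the unit circle of
$$
\omega(z)=(z^2;q)_\infty(z^{-2};q)_\infty\big((p^{1/2}z;p)_\infty(p^{1/2}/z;p)_\infty\big)^s.
$$
The function $\Omega=\omega/y$ is skew and holomorphic on $\C\setminus\{0\}$, so the series $W$ of the form is a constant multiple of its Laurent expansion. By \eqref{hratio} with $t=p$,
$$
\Omega(pz)=a(z)\Omega(z),\qquad a(z)=-p^{-1}z^{-2}\big(-p^{-1/2}z^{-1}\big)^s.
$$
Thus $W=T^{-1}(aW)\in\cN(W)$. We have $a=(Tg)a_0$ for some $g\in\cP$, and $a$ is a unit of $\cL$, so $g$ is constant. Hence the class is $\deg a-2=s$, and every $\bu^{[i]}$ is a constant multiple of $\bu$. Theorem \ref{twoseq} applies with $\phi=1$ and constant $\eta$, and gives $M=k(s+1)$. There are no exceptional values of $n$, because equality always holds in \eqref{top} for a monomial of positive degree.
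\end{proof}

\begin{obs}
For $s=0$ these are the continuous $q$-Hermite polynomials. For each $s\geq1$ they refute Conjectures \ref{c1} and \ref{c2} with $\phi=1$. They also show that, for $k=1$, the bound on the class in Corollary \ref{bound} is attained for every $M$.
\end{obs}

\section{Further results: other difference operators}\label{S6}

The role of parity in Theorem \ref{main} is an instance of a general rule. Consider an operator
$$
L=\sum_{j\in J}c_j(z)\,T^j
$$
that maps $\cP$ into $\cP$. Here the $c_j$ are nonzero rational functions, and $J\subset\mathbb{Z}$ is a finite set containing a nonzero integer. Let $d\geq1$ be the greatest common divisor of $J$.

\begin{theorem}\label{general}
Let $\bu$ be a regular form with OP $(P_n)_{n\geq0}$. There are a nonzero polynomial $\phi$ and integers $M$, $N$ such that
\begin{equation}\label{LSR}
\phi\,LP_n=\sum_{j=-M}^Na_{n,j}P_{n+j}\qquad(n\geq0)
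\end{equation}
if and only if $\bu$ is $q^{d/2}$-Pearson.
\end{theorem}

\begin{proof}
Put $W=W_{\bu}$. Let $\Gamma$ be the set of integers $j$ such that $A\,T^jW=BW$ for some nonzero $A,B\in\cL$. Shifting and composing such relations shows that $\Gamma$ is a subgroup of $\mathbb{Z}$. By Lemma \ref{first}, $\bu$ is $q^{d/2}$-Pearson if and only if $d\in\Gamma$, that is, $J\subset\Gamma$.

The Laurent polynomials $T^jx$ are distinct. Applying $(Lf)^*=Lf$ to the powers of $x$ and using a Vandermonde determinant, we get $J=-J$ and $c_{-j}=c_j^*$. By the three-term recurrence, a relation of the form \eqref{LSR} survives multiplication by a polynomial. So we need only consider $\phi$ for which all $b_j=y\phi c_j$ lie in $\cL$. For such $\phi$ and $f,g\in\cP$,
$$
\pr{\bu,g\phi\,Lf}=[fZ_g],\qquad Z_g=\sum_{j\in J}(T^{-j}g)\,Y_j,\qquad Y_j=T^{-j}(b_jW).
$$
Since $Y_j^*=Y_{-j}$, the series $Z_g$ is symmetric.

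If \eqref{LSR} holds, then for each $g$ the form $f\mapsto[fZ_g]$ vanishes on $P_n$ for large $n$. It therefore equals $E_g\bu$ for some $E_g\in\cP$, and $Z_g=yE_gW$. Take $g=1,x,\dots,x^{|J|-1}$. By Cramer's rule, the product of $Y_j$ and the Vandermonde determinant of the $T^{-i}x$ $(i\in J)$ lies in $\cL W$. Hence $J\subset\Gamma$.

Conversely, if $J\subset\Gamma$, we can choose $\phi$ so that $Y_j=R_jW$ with $R_j\in\cL$ for all $j\in J$. Then $[fZ_g]=\pr{\bu,E_gf}$, where $yE_g$ is the skew part of $\sum_jR_j\,T^{-j}g$. Both $\deg E_g-\deg g$ and $\deg(\phi Lf)-\deg f$ are bounded above. Taking $f=P_n$ and $g=P_j$ gives \eqref{LSR}.
\end{proof}

For instance, $d=1$ for the operator $\Sq$, whose shortest structure relations are studied in \cite{Mb22}. For the operator in Koornwinder's structure relation for the Askey-Wilson polynomials \cite{K07} one has $d=2$, which is why that relation holds for all values of the parameters. Finally, if an OP consists of eigenfunctions of an operator $L$ as above, of any order, then Theorems \ref{general} and \ref{rep} show that its form is given by \eqref{repr} with $t=q^{d/2}$.

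\end{document}
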